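# Portability between weak memory models reduces to reachability in the stronger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concurrent program is *portable* from a memory model B to a weaker model M if M gives it no executions beyond those of B. When B is sequential consistency, this is robustness. For a large class of pairs (B, M), we reduce portability in polynomial time to state reachability under B. The programs may have loops and arbitrary data. The model M may have an undecidable reachability problem, and it may be a hardware model with load buffering. As a result, portability of finite-state programs from x86-TSO to Armv8, RISC-V and Power is decidable. For Armv8 and RISC-V it is exactly as hard as TSO reachability, and robustness against these two architectures is PSPACE-complete.

## 1. Introduction

Calin, Derevenetc, Majumdar and Meyer [10] proved that robustness of PGAS programs is PSPACE-complete. Their proof starts from a cancellation lemma: deleting one suitable event from a shortest violation leaves a sequentially consistent (SC) execution.

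The question behind this work is whether a program keeps its behaviour when it moves to a weaker machine. Alglave and Maranget [4] formulated it for pairs of architectures. In practice the original machine is usually not SC. A typical case is x86 code that must run on Arm.

### Best previous results

*Baseline SC.* Robustness is PSPACE-complete for TSO [9], PGAS [10], operational Power [14] and release/acquire (RA) [19]. It is EXPSPACE-complete for RDMA [2]. Source-to-source reductions to SC reachability are known for models that delay only stores [8, 15].

The most general result is due to Conrado, Spengler, Atig and Pavlogiannis [13]. Robustness is in PSPACE for every prefix-closed model definable in Kleene algebra with tests, and it can be undecidable without prefix-closure. Armv8 and RISC-V are outside that theorem, since they allow cycles of program order and reads-from, limited only by dependencies and fences.

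*Weak baselines.* Portability has been decided for bounded programs [22] and for particular pairs of transactional models [7]. Sufficient conditions are known between x86 and Arm [11]. To our knowledge, no decision procedure was known for programs with loops between two weak hardware models. The bounded-pathwidth method of [13] does not transfer, since TSO executions have unbounded treewidth [12].

### New results

Section 2 defines the terms. *Baselines* include SC, TSO, RA and strong release/acquire (SRA).

**Theorem 1.** Fix a baseline B and a model M satisfying one of the following:

- (a) M is regular and forbids cycles of program order and reads-from.
- (b) M is a store-atomic hardware model, such as Armv8 or RISC-V.
- (c) M is Power, and B is SC or TSO.

Given a program P over whose alphabet B ⊆ M, one can compute in polynomial time a program P′ and a target such that

> P is not portable from B to M if and only if P′ reaches its target under B.

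The construction adds thread-local code, polynomially many bits per stored value, and one read-only thread per location. If P is finite-state, so is P′.

**Theorem 2.** For finite-state programs:

1. Portability from TSO to Armv8, RISC-V and Power is decidable. For Armv8 and RISC-V, non-portability is polynomial-time equivalent to TSO reachability, and hence is not primitive recursive.
2. Robustness against Armv8, RISC-V and axiomatic Power is PSPACE-complete.
3. For every M as in (a) that contains the baseline, portability is in PSPACE from SC, and is decidable from TSO and from SRA.
4. Portability from RA to RC11 [20] is undecidable.

For example, portability from TSO to RA is decidable, although RA reachability is not [1].

**Scope.** We treat aligned accesses of one size, register dependencies, fences, acquire/release annotations and exclusive pairs. Power programs use `sync`, `lwsync` and `isync`, but no exclusive accesses. In item 1, Arm acquire loads are `LDAPR` rather than `LDAR`, which imposes an ordering that x86 loads lack. The PSPACE bound in item 3 is already contained in [13], whose expressions may also use the immediate successor in coherence order. Ours may not.

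**Method.** Section 4 shows that a non-portable program has a violation that is one event away from a B-execution. This extends the cancellation arguments of [10, 14]. Section 3 finds such violations while running under B. That requires certifying the *absence* of forbidden paths in a graph of unbounded width, using threads that cannot see the coherence order. The key observation is that the information flowing along coherence order changes only polynomially often. It therefore suffices to observe the order of polynomially many writes, and passive readers can do this without excluding any weak behaviour.

## 2. Definitions

### 2.1 Programs and executions

A program has finitely many threads and locations. A thread is a finite, possibly nondeterministic control-flow graph over local registers. Its instructions are assignments `r := f`, reads `r := load(a)`, writes `store(a,f)`, branches `assume(f)`, and fences. Here f and a are total functions of specified registers, and a returns a location. Only branches can block.

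Reads and writes are *accesses*. Accesses and fences may carry annotations. Failure of a store-exclusive is modelled by nondeterministic control flow. A program is *finite-state* if its values are bit vectors of a given width and its functions are circuits.

Executing an instruction produces an *event*. Its *letter* records the thread, the instruction and, for an access, the location. An access also has a value. A *trace* is the event sequence of a finite run of a thread, in which reads may return arbitrary values. Our constructions also use *ghost code*: local computation that may guess values or block, and produces no events.

An *execution* over a finite alphabet of letters consists of:

- a finite event sequence for each thread;
- an initial write of 0 for each location, belonging to no thread;
- a relation rf giving each read one source write, with the same location and value;
- a strict total order co on the writes to each location, starting with the initial write.

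It is an execution *of P* if the sequences are traces of P.

We write po for program order, next for its immediate successor relation, and poloc for po between accesses to one location. Put

fr = rf⁻¹;co  and  ca = co ∪ fr.

The test [A] is the identity on events whose letter is in A. Thus co = [W];ca and fr = [R];ca, where W and R denote writes and reads. The suffix i restricts a relation to pairs within one thread, and the suffix e to the other pairs. The relation rmw links an exclusive read to a later exclusive write of the same thread and location when only assignments and branches lie between them.

An execution is *coherent* if poloc ∪ rf ∪ ca is acyclic. It is *atomic* if fr;co;rmw⁻¹ is irreflexive.

A *model* is a set of executions whose membership depends only on letters and relations, not on values. A *violation* is an execution of P in M \ B. The program is *portable* if it has no violation. *Reachability under B* asks whether some execution of a program lies in B and is produced by runs whose final local states satisfy a given predicate, the *target*.

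### 2.2 Regular models

A relation is *regular* if it is built by union, composition and star from tests, next, rf, ca and their converses. It is *local* if only tests, next and next⁻¹ are used. A model is *regular* if it is defined by the irreflexivity of a regular relation, in the style of [13, 16]. The expression may depend on the alphabet, from which it must be computable in polynomial time. Unions over threads and locations then express rfe, poloc and rmw. Finite conjunctions of acyclicity and irreflexivity conditions on regular relations define regular models.

An *automaton* A has transitions (s, a, ρ, b, s′). Here s and s′ are states, a and b are letters, and ρ is the identity id, or one of next, rf, ca and their converses. The *product* G×A has an edge (u,s) → (v,s′) whenever there is such a transition, u has letter a, v has letter b, and u ρ v.

By the usual translation of expressions, a regular model M has a polynomial-size automaton A_M with distinct states *in* and *out* such that

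> G ∈ M if and only if G×A_M has no path from (v,in) to (v,out), for any event v.

We call these paths *forbidden*.

### 2.3 Baselines

An *observer* is a new thread that performs only plain reads of one location, from co-increasing writes. A *baseline* is a model B with three properties.

- **(B1)** For each alphabet one can compute in polynomial time an automaton A_B, using neither rf⁻¹ nor ca⁻¹, such that G ∈ B if and only if G×A_B is acyclic.
- **(B2)** SC ⊆ B, and all executions in B are coherent.
- **(B3)** Adding an observer to an execution in B gives an execution in B.

The following standard models [18, 21] require coherence, atomicity, and acyclicity of the listed relations.

| Model | Acyclic relations |
|---|---|
| SC | po ∪ rf ∪ ca |
| TSO | lob_TSO ∪ rfe ∪ ca |
| RA | ((po ∪ rf)⁺ between accesses to one location) ∪ ca |
| SRA | that of RA, and also po ∪ rf ∪ co |

The relation lob_TSO is po on accesses, except that a write–read pair is included only if a full fence lies between them or one of them is exclusive.

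These four models are baselines. Property (B2) is clear.

For (B1), atomicity can be replaced by acyclicity of fr;co;rmw⁻¹. Indeed, in a coherent atomic execution, r rmw w and r (fr;co) w′ imply w co w′. For each required acyclic relation ψ, take its automaton and link the final state to the initial state. Let A_B be the disjoint union. A product cycle through a link is a ψ-cycle. Any other product cycle lies inside a starred subexpression. Stars iterate only next steps, or only next⁻¹ steps, or (for RA and SRA) po ∪ rf. The first two have no cycles, and cycles of the third are forbidden by RA and SRA.

For (B3), a cycle through an observer enters it by rf from a write w and leaves by fr to a write w′, where w co w′. Replacing each such detour by that co edge gives a forbidden cycle of the original execution.

### 2.4 Hardware models

Write u du v if v uses a register whose latest po-earlier definition is u. Let du_a and du_d be the parts of du where the register is used in an address and in a stored value, respectively. With flow = (du;[assignment])\*, put

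- addr = [R];flow;du_a,
- data = [R];flow;du_d,
- ctrl = [R];flow;du;[branch];po.

Let lrs relate a write to each poloc-later read, provided no write to that location lies between them in po. All these relations are local. Coherence gives

rfi ⊆ lrs ⊆ rfi ∪ co;rfe.  (1)

A **store-atomic hardware model** requires coherence, atomicity and acyclicity of

ob = lob ∪ rfe ∪ ca.

Here lob ⊆ po is a local relation on accesses such that

addr ∪ data ∪ data;lrs ∪ (ctrl ∪ addr;po);[W] ⊆ lob.  (2)

Every such model is regular.

*Armv8* [3] has this form. Its lob is the union of the left side of (2) with

- poloc;[W], addr;lrs and (ctrl ∪ addr;po);[ISB];po;[R];
- rmw and [exclusive write];lrs;[A ∪ Q];
- po;[DMB.SY];po, [R];po;[DMB.LD];po and [W];po;[DMB.ST];po;[W];
- [A ∪ Q];po, po;[L] and [L];po;[A].

Here A, Q and L are the annotations of `LDAR`, `LDAPR` and `STLR`. The usual axiom uses only external ca edges. The internal ones lie in poloc;[W] by coherence.

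*RISC-V* (RVWMO [23]) also has this form. Of its thirteen preserved-program-order rules, all but rules 2, 3 and 12 are local. Rule 2 orders two reads of one location that have different sources and no write to that location between them. By coherence such pairs lie in fr;rfe, so the rule is redundant in ob. In rules 3 and 12, replacing rfi by lrs leaves ob⁺ unchanged, by (1). Rules 9–13 then give (2).

**Power** is the model of [5]. Let sync and lwsync relate accesses separated by the respective fence, omitting write–read pairs from lwsync. Put fence = sync ∪ lwsync. Take two copies vⁱ and vᶜ of each access, with edges vⁱ → vᶜ and

- uⁱ → vⁱ for (u,v) in addr ∪ data ∪ rfi ∪ ((fre;rfe) ∩ po);
- uᶜ → vⁱ for (u,v) in ctrl;[isync];po ∪ ((coe;rfe) ∩ po);
- uᶜ → vᶜ for (u,v) in data ∪ ctrl ∪ poloc ∪ addr ∪ addr;po.

For a read u, put u ppo v if a path using at least one listed edge leads from uⁱ to vⁱ (for a read v) or to vᶜ (for a write v). Define

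- hb = ppo ∪ fence ∪ rfe,
- base = (id ∪ rfe);fence;hb\*,
- prop = [W];base;[W] ∪ (rf ∪ ca)\*;base\*;sync;hb\*.

Power requires coherence, acyclicity of hb and of co ∪ prop, and irreflexivity of fre;prop;hb\*. Given coherence, the two intersections with po say only that both endpoints belong to one thread. So Power is regular.

**Inclusions.** SC is contained in all these models. When comparing with TSO, a fence counts as full if it orders writes before reads on the target architecture. Then lob ⊆ lob_TSO for Armv8 without A-loads, and for RISC-V, where annotations occur on exclusive accesses. So both models contain TSO.

Power contains TSO as well. In a TSO execution, hb is contained in the acyclic relation lob_TSO ∪ rfe ∪ ca, and prop is contained in its transitive closure. The only step of a prop path that needs checking is an rfi edge from a write w. After it, the path takes an fr edge, or stays in the thread until it reaches a write or crosses a `sync`. TSO orders w before the event so reached.

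## 3. Detecting tight violations

Let e be a non-initial event of an execution G. The *contraction* G/e deletes e from its thread and from co. If e is a write, its readers are redirected to its immediate co-predecessor and take that write's value. The result is an execution over the same alphabet, though not necessarily of the same program.

A redirected read keeps its fr-successors. So ca in G/e is the restriction of ca in G, and

> (∗) every next, rf or ca edge of G that avoids e is an edge of G/e.

A violation G is *tight* if G/e ∈ B for some e.

**Proposition 3.** Let B be a baseline and M a regular model. Let P be a program, possibly with ghost code, over whose alphabet B ⊆ M. One can compute in polynomial time a program P′ and a target that P′ reaches under B if and only if P has a tight violation.

### 3.1 Certificates

For a finite set K, a *colouring* assigns a set c(v) ⊆ K to each event v. For a relation ρ, put

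In_ρ(v) = ⋃ { c(u) : u ρ v }.

A *rule* is a Boolean condition on the letter of v, on whether v = e, and on the sets In_ρ(v) for ρ ∈ {id, next, next⁻¹, rf, ca}. A colouring is *valid* if every event satisfies the rule.

**Lemma 4.** One can compute in polynomial time a set K and a rule with the following property. If G/e ∈ B, then G has a valid colouring if and only if G ∈ M \ B.

*Proof.* A *certificate* consists of a set Z of nodes of G×A_B and, for each state q of A_M, two sets F_q and C_q of nodes of G×A_M. It must satisfy:

1. Z contains a node whose event is e, and every node of Z has a predecessor in Z.
2. F_q and C_q are closed under successors.
3. (e,q) ∈ F_q \ C_q.
4. For every event v, (v,out) ∈ F_q implies (v,in) ∈ C_q.

Suppose a certificate exists. By condition 1 and finiteness, G×A_B has a cycle, so G ∉ B. By (∗), a forbidden path avoiding e would also exist for G/e, which lies in B ⊆ M. Now consider a forbidden path from (v,in) to (v,out) through a node (e,q). Conditions 2 and 3 give (v,out) ∈ F_q. Conditions 4 and 2 then give (e,q) ∈ C_q, contradicting condition 3. Hence G ∈ M.

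Conversely, let G ∈ M \ B. Let Z be a cycle of G×A_B. It visits e, by (∗) and G/e ∈ B. Let F_q be the set of nodes reachable from (e,q), and C_q the set of nodes that cannot reach (e,q). Conditions 1–3 are immediate. Condition 4 holds because there is no forbidden path.

It remains to encode certificates. For each set X among Z, F_q, C_q and each state s, an event v with letter a receives the colour (a,X,s,1) if (v,s) ∈ X, and (a,X,s,0) otherwise. The rule checks that c(v) has this form. It checks conditions 3 and 4 and the first half of condition 1 directly. The remaining checks are as follows.

- *Closure of X under (s,a,ρ,b,s′), for ρ ∈ {id, next, next⁻¹, rf, ca}.* At an event v with letter b: if (a,X,s,1) ∈ In_ρ(v), then (v,s′) ∈ X.
- *Closure of X under (s,a,σ⁻¹,b,s′), for σ ∈ {rf, ca}.* At an event u with letter a: if (u,s) ∈ X, then (b,X,s′,0) ∉ In_σ(u).
- *Predecessors in Z.* At an event v with letter b: if (v,s′) ∈ Z, then some transition (s,a,ρ,b,s′) of A_B has (a,Z,s,1) ∈ In_ρ(v).

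The last check is a rule because A_B uses neither rf⁻¹ nor ca⁻¹. ∎

### 3.2 The program P′

The program P′ simulates G and guesses its colouring, while physically executing G/e. A thread knows the colours of its own events. It can learn In_rf if writes store their colours along with their values.

The difficulty is T(w) := In_ca(w) for writes w. (For other events In_ca is empty.) Put

emit(w) = c(w) ∪ ⋃ { c(r) : w rf r }.

Then T is determined by

T(initial write) = ∅,  T(w′) = T(w) ∪ emit(w) if w′ immediately follows w in co.  (3)

On each location, T therefore grows along co and takes at most k+1 values, where k = |K|. Let n be the number of threads, and put L = 2n(k+1) + k + 2.

**Plans.** A *plan* specifies, for each location x:

- *landmarks* (x,0), …, (x,ℓ_x) with ℓ_x ≤ L, each having a value and a colour set, where (x,0) stands for the initial write and has value 0;
- a chain ∅ = S₀ˣ ⊆ S₁ˣ ⊆ … ⊆ Sˣ_{ℓ_x+1} ⊆ K.

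It also declares at most one non-initial landmark overall to be *virtual*. This landmark will be e. We omit the superscript x when it is clear.

Memory holds *messages*. A message is either a landmark index or a triple (value, colour set, S) with S ⊆ K. The initial content of each location is the index 0.

**Threads.** Each thread t guesses a plan and then simulates the corresponding thread of P. For each simulated event v, it guesses c(v) and whether v is e. Events other than e are physically executed, with their original letters. The event e is not executed. Accesses are handled as follows.

*A write v to x* is of one of two kinds.

- **Landmark write.** The thread chooses an index 1 ≤ i ≤ ℓ_x that it has not yet used for x, and records the choice. It checks that the value and colour set of v agree with the plan, and claims T(v) = S_i. Unless v = e, it stores the message i.
- **Ordinary write**, allowed only if v ≠ e. The thread must already have physically written a landmark of x. Let i be the latest one it wrote, and put S = S_{i+1}. The thread checks c(v) ⊆ S, claims T(v) = S, and stores (value, c(v), S). It incurs an *obligation*: it must physically write another landmark of x later, and the first such landmark j must satisfy S_j = S.

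One index and one bit per location suffice to track obligations.

*A read v of x* first obtains a message. If v ≠ e, it does so by a physical read. If v = e, it chooses a landmark index of x. If the message is an index i and (x,i+1) is virtual, the thread may replace it by i+1. The resulting message supplies the value of v and the set In_rf(v), through the plan in the case of an index. Then:

- for a triple with third component S, the thread checks c(v) ⊆ S;
- for an index i, it adds c(v) to a local set O_t(x,i), which is initially empty.

The thread checks the rule of Lemma 4 at each simulated event, using the claimed value of T. It does so one event late, when the colour of the successor is known.

**Observers.** For each location x, a new thread guesses a plan. It then reads the messages 1, …, ℓ_x from x in this order, omitting the virtual index. It blocks if it reads anything else.

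**Target.** The final local states must satisfy all of the following.

- All plans agree, all observers have finished, and no obligation is open.
- Exactly one event was designated e. There is a virtual landmark if and only if e is a write, and it is then the landmark chosen by e.
- Every non-initial landmark was chosen by exactly one write.
- The rule holds at the initial writes and at the last simulated event of each thread.
- For every landmark (x,i), with planned colour set c(x,i),

  S_{i+1} = S_i ∪ c(x,i) ∪ ⋃_t O_t(x,i).  (4)

Each thread keeps polynomially many extra bits and values. The code and the target have polynomial size.

### 3.3 Soundness

Suppose P′ reaches its target under B. Delete the observers to obtain an execution H. By (B1), H ∈ B.

Each landmark index is written at most once to its location. The observers read the physical landmarks in index order. By coherence, these landmarks therefore occur in co in index order.

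Build G from the simulated traces. Take co from H. If e is a write with index i, insert it immediately after landmark i−1. Let each read take as its source the write whose message it finally used. Then G is an execution of P, and G/e equals H up to values. So G/e ∈ B. All landmarks of G occur in co in index order.

We show that the claims about T are true. Let w be an ordinary write with claim S. Its thread physically wrote a landmark i before w and a landmark j after w, with S_{i+1} = S = S_j. By coherence of H, w lies between them in co. Let h be the last landmark co-before w in G. Then i ≤ h < j, so

S = S_{i+1} ⊆ S_{h+1} ⊆ S_j = S.

Thus w claims S_{h+1}. The checks made by w and its readers give emit(w) ⊆ S_{h+1}. For the write w′ that is landmark h, equation (4) says S_{h+1} = S_h ∪ emit(w′). The claims therefore satisfy recurrence (3), so they equal T.

Hence the rule was checked with the true sets In_ρ, and the colouring is valid. By Lemma 4, G is a tight violation.

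### 3.4 Completeness

Let G be a violation with G/e ∈ B. Fix a valid colouring, which exists by Lemma 4. On each location x, choose the following writes as landmarks.

1. The initial write.
2. If e writes x, then e and its immediate co-predecessor. If e reads x, then its source.
3. Every write w with emit(w) ⊄ T(w). By (3) there are at most k of these.
4. For each thread and each value S of T, the po-first and po-last writes w ≠ e of that thread to x with T(w) = S. There are at most 2n(k+1) of these.

Number the landmarks w₀, …, w_ℓ in co order, so that ℓ ≤ L. Declare e virtual if it is a write. Put S_i = T(w_i) and S_{ℓ+1} = T(w_ℓ) ∪ emit(w_ℓ). Let every thread guess this plan and follow G and its colouring. A reader of e physically reads the preceding landmark and then increments the index.

By item 3, every ordinary write w has emit(w) ⊆ T(w). With (3), this gives (4).

Consider an ordinary write w with T(w) = S. By item 4, its thread physically writes landmarks with T-value S both before and after w. Let i and j be the nearest physical landmarks of x that the thread writes before and after w. Since G/e is coherent, po and co agree on all these writes. Since T is monotone, S_i = S = S_j. As i < j, also S_{i+1} = S. So the thread claims the true value T(w) and meets its obligation, and the subset checks of w and its readers succeed.

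The rule checks succeed because the colouring is valid. Up to values, the physical execution is G/e together with observers that read in co order. It lies in B by (B3), and it reaches the target. This proves Proposition 3. ∎

## 4. Tight violations exist

### 4.1 Models without load buffering

**Lemma 5.** In case (a), a violation with the fewest events is tight.

*Proof.* Let G be such a violation. It has a non-initial event, since SC ⊆ B. Choose a non-initial event e that is maximal in (po ∪ rf)⁺. Then G/e is an execution of P, and all its edges are edges of G. So G/e ∈ M by regularity, and G/e ∈ B by minimality. ∎

### 4.2 Armv8 and RISC-V

With load buffering, every thread may end in a write that another thread reads. We delete one such write and redirect its readers, following an idea used for operational Power in [14].

**Lemma 6.** In case (b), a violation with the fewest events is tight.

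*Proof.* Let G be such a violation. If some thread ends in an event that is not a write, delete that event and argue as in Lemma 5.

Otherwise, every nonempty thread ends in a write. Since ob is acyclic, we can choose one of these last writes, e, from which no nonempty ob-path leads to any of them. Let

D = { r : e (rf;(data;rf)\*) r }.

Since e is last in its thread, coherence makes every rf edge from e external. By (1) and (2),

data;rf ⊆ data;rfe ∪ data;lrs ⊆ ob⁺.  (5)

So e ob⁺ r for every r ∈ D.

*No address or branch condition depends through registers on a read in D.* Suppose one depends on r ∈ D, and let l be the last event of the thread of r. Then l is a write and r (addr ∪ addr;po ∪ ctrl) l. By (2), e ob⁺ l, contradicting the choice of e.

*The contraction lies in M.* The poloc, rmw, lob and ca edges of G/e are edges of G. Each new rf edge is a co;rfe path in G. So a failure of coherence, atomicity or ob-acyclicity in G/e would give one in G.

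*After changing values, the contraction is an execution of P.* By (5) applied to G/e, the relation data;rf is acyclic there. Recompute all values along it, keeping the instruction sequences. A read outside D has the same source as in G, and all reads on which that source is data-dependent are also outside D. By induction, reads outside D keep their values. Hence all addresses and branch conditions are unchanged, and the recomputed sequences are traces of P.

We have obtained a smaller execution of P in M. By minimality it lies in B. Models ignore values, so G/e ∈ B. ∎

### 4.3 Power

Under Power's cumulative fences, redirecting a read can create a forbidden cycle. We therefore postpone events instead. In this subsection B is SC or TSO.

Insert before each access a *marker*: an instruction that uses the address registers of the access and does nothing else. Between accesses, addr ∪ addr;po then equals

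mctrl = [R];flow;du;[marker];po.

Use mctrl in its place in the third line of the definition of ppo. This changes neither portability nor regularity, and the proof of TSO ⊆ Power still applies.

Call the following relations between accesses *basic*: rf, ca, and the local relations

poloc, addr, data, ctrl, mctrl, ctrl;[isync];po, sync, lwsync.

Every axiom of Power forbids certain nonempty cycles of basic edges, specified by the kinds of edges and the letters along the cycle.

Call branches, markers and fences *control events*. Define

≺ = du ∪ poloc ∪ po;[`sync` or `lwsync` event] ∪ [control event];po.

**Lemma 7.** In an execution that lies in Power, ≺ ∪ rf is acyclic.

*Proof.* We have ≺ ⊆ po, and rfi ⊆ poloc by coherence. A cycle would therefore alternate between rfe edges and ≺-paths from a read r to a write w. Consider one such path.

- If it visits a `sync` or `lwsync` event, then r fence w.
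- If it visits no control event, then r (addr ∪ data ∪ poloc)⁺ w.
- Otherwise, its first control event is entered by du, so it is a branch or a marker. Then r (addr ∪ data ∪ poloc)\*;(ctrl ∪ mctrl) w.

In the last two cases r ppo w, using the edges between c-copies. So the cycle gives an hb-cycle, which Power forbids. ∎

A set U of events of a trace is *postponable* if it contains no control event and is closed under ≺-successors. Let P° be the program whose traces are those of P with a postponable set erased.

We can construct P° in polynomial time. A thread may skip accesses and assignments. Ghost code records which registers were last defined by a skipped instruction, which locations have had a skipped access, and whether anything has been skipped. This suffices to enforce closure. The address of a skipped access is known, because its marker is not skipped.

Closure under ≺ and the absence of control events in U give three facts.

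- **(E1)** Erasing U does not change the local basic edges between the remaining events. Indeed, all control events remain, and every du-chain ending in a remaining event consists of remaining events.
- **(E2)** Every local basic edge that starts in U ends in U.
- **(E3)** No remaining event, and no address, depends through registers on a read in U.

**Lemma 8.** P has a violation if and only if P° has a tight violation.

*Proof.* Let G be a violation of P. By Lemma 7, list its non-initial events as e₁, …, e_m in a topological order of ≺ ∪ rf. Let G_j be the restriction of G to the initial writes and e₁, …, e_j. It contains the source of each of its reads.

Cut each trace of G after its last event in G_j. The events before the cut that are missing from G_j are closed under ≺-successors within the cut trace. None of them is a control event, since it would ≺-precede that last event. So they form a postponable set, and G_j is an execution of P°. By (E1), its basic edges are basic edges of G, so G_j lies in Power.

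Moreover, G_j/e_j = G_{j−1}, since no read of G_j reads from e_j. We have G₀ ∈ B and G_m ∉ B. The first G_j outside B is therefore a tight violation of P°.

Conversely, let G° be any violation of P°. Restore its erased events one thread at a time, in program order. Put each restored write last in co. Let each restored read take the write that is co-last at that moment. Compute values in the same order. By (E3), the result G is an execution of P.

By (E2) and the construction, every basic edge from a restored event leads to an event restored later. So no cycle of basic edges meets a restored event. By (E1), the basic edges among the other events are those of G°. Hence G lies in Power. The cycle witnessing G° ∉ B is still present, so G is a violation of P. ∎

**Proof of Theorem 1.** In cases (a) and (b), apply Proposition 3 to P, and use Lemma 5 or Lemma 6. In case (c), apply it to P° and use Lemma 8. ∎

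## 5. Proof of Theorem 2

We use the following known facts about reachability for finite-state programs with atomic updates:

- Under SC it is in PSPACE, by guessing an interleaving step by step.
- Under TSO it is decidable and not primitive recursive [6]. The operational and axiomatic definitions of TSO agree [21].
- Under SRA it is decidable [17].
- Under RA it is undecidable [1].

Our programs translate directly to those settings. The four baselines ignore register dependencies, so ghost code becomes ordinary code. An rmw pair becomes one atomic update. An unpaired exclusive access becomes an ordinary access, with an adjacent full fence under TSO. A target is a finite union of tuples of local states.

**Upper bounds.** All upper bounds follow from these facts, Theorem 1 and the inclusions in Section 2.4.

**Lower bounds.** Let Q be a program with a target under B, with its atomic updates written as rmw pairs. Allow each thread to stop and write a nonzero encoding of its local state to a fresh location. Add a *checker* thread that reads these locations and tests the target. The checker can succeed under B if and only if the target is reachable.

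Next, strengthen this program so that M allows exactly its B-executions.

- *TSO to Armv8.* Put `DMB.LD` and `DMB.ST` before each access other than an exclusive write. Put a full fence before each exclusive read and after each exclusive write. This does not affect TSO behaviour, and it makes lob equal to lob_TSO.
- *TSO to RISC-V.* Do the same with `fence r,rw`, `fence w,w` and `fence rw,rw`.
- *RA to RC11.* Mark every read acquire and every write release. On such programs RC11 coincides with RA.

Finally, take fresh locations y and z. After succeeding, the checker writes y := 1 and then z := 1. A new thread reads z and then y. These four accesses are plain (relaxed in RC11), with no fences or dependencies between them.

Suppose the target is reachable. Extend a successful execution with the outcome z = 1, y = 0. The baseline B forbids this message-passing outcome, and M allows it. No po, rf or ca edge leads from the four accesses back to the rest of the execution. So the whole execution lies in M and is a violation.

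Suppose the target is unreachable. In any execution in M, the part outside the four accesses lies in B. So the checker does not succeed, and the two writes do not occur. The two reads then see initial values and lie on no cycle. Hence the execution lies in B, and the program is portable.

This polynomial reduction proves the lower bound in item 1, and item 4. For item 2, let the checker alone simulate a linearly bounded Turing machine in its registers, and attach the same four accesses. Armv8, RISC-V and Power all allow the message-passing outcome, so robustness against each is PSPACE-hard. ∎

## References

1. P. A. Abdulla, J. Arora, M. F. Atig, S. Krishna. Verification of programs under the release-acquire semantics. PLDI 2019.
2. P. A. Abdulla, M. F. Atig, G. Rajanbabu, S. Spengler. On the verification problem of remote direct memory access programs. arXiv:2605.10631, 2026.
3. J. Alglave, W. Deacon, R. Grisenthwaite, A. Hacquard, L. Maranget. Armed cats: formal concurrency modelling at Arm. TOPLAS, 2021.
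4. J. Alglave, L. Maranget. Stability in weak memory models. CAV 2011.
5. J. Alglave, L. Maranget, M. Tautschnig. Herding cats: modelling, simulation, testing, and data mining for weak memory. TOPLAS, 2014.
6. M. F. Atig, A. Bouajjani, S. Burckhardt, M. Musuvathi. On the verification problem for weak memory models. POPL 2010.
7. S. M. Beillahi, A. Bouajjani, C. Enea. Checking robustness between weak transactional consistency models. ESOP 2021. arXiv:2101.09032.
8. A. Bouajjani, E. Derevenetc, R. Meyer. Checking and enforcing robustness against TSO. ESOP 2013.
9. A. Bouajjani, R. Meyer, E. Möhlmann. Deciding robustness against total store ordering. ICALP 2011.
10. G. Calin, E. Derevenetc, R. Majumdar, R. Meyer. A theory of partitioned global address spaces. FSTTCS 2013.
11. S. Chakraborty. On architecture to architecture mapping for concurrency. arXiv:2009.03846, 2020.
12. G. K. Conrado, A. Pavlogiannis. An MSO framework for weak-memory verification and robustness. arXiv:2606.20134, 2026.
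13. G. K. Conrado, S. Spengler, M. F. Atig, A. Pavlogiannis. A unifying metatheorem on weak-memory robustness. arXiv:2611.22663, 2026.
14. E. Derevenetc, R. Meyer. Robustness against Power is PSPACE-complete. ICALP 2014. arXiv:1404.7092.
15. E. Derevenetc, R. Meyer, S. Schweizer. Locality and singularity for store-atomic memory models. arXiv:1703.04603, 2017.
16. M. Kokologiannakis, O. Lahav, V. Vafeiadis. Kater: automating weak memory model metatheory and consistency checking. POPL 2023.
17. O. Lahav, U. Boker. Decidable verification under a causally consistent shared memory. PLDI 2020.
18. O. Lahav, N. Giannarakis, V. Vafeiadis. Taming release-acquire consistency. POPL 2016.
19. O. Lahav, R. Margalit. Robustness against release/acquire semantics. PLDI 2019.
20. O. Lahav, V. Vafeiadis, J. Kang, C.-K. Hur, D. Dreyer. Repairing sequential consistency in C/C++11. PLDI 2017.
21. S. Owens, S. Sarkar, P. Sewell. A better x86 memory model: x86-TSO. TPHOLs 2009.
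22. H. Ponce-de-León, F. Furbach, K. Heljanko, R. Meyer. Portability analysis for axiomatic memory models. PORTHOS: one tool for all models. arXiv:1702.06704, 2017.
23. The RISC-V Instruction Set Manual, Volume I. RVWMO memory consistency model.
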